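\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
\textbf{CHARACTER SUMS OVER BOXES IN FINITE FIELDS\\
BELOW THE BURGESS THRESHOLD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We estimate character sums over boxes of volume much less than $q^{1/4}$ in the field of order $q=p^n$, uniformly in the position of the box. For almost all characters we obtain a power saving for every box of volume $q^{\e}$ in every basis. If $n\geq3$, then for almost all bases we obtain cancellation for every nontrivial character, down to boxes of volume $O(\log q)$, which is the best possible order. For large $n$ the cancellation on cubes is close to the square root.
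\end{abstract}

\section{Introduction}

Throughout the paper $n$ is fixed, $p$ is a prime and $q=p^n$. Given a basis $\om_1,\ldots,\om_n$ of $\F_q$ over $\F_p$, a \textit{box} with \textit{edges} $H_1,\ldots,H_n$ is a set
$$B=\Big\{\sum_{i=1}^nx_i\om_i:\ N_i<x_i\leq N_i+H_i\Big\},$$
where $x_i,N_i,H_i\in\Z$ and $1\leq H_i\leq p$. For a multiplicative character $\chi$ of $\F_q$, with $\chi(0)=0$, put
$$S(\chi,B)=\sum_{x\in B}\chi(x).$$
The problem is to find how small $B$ can be if we are to have $S(\chi,B)=o(|B|)$ for every position of $B$.

We begin with the known results. For $n=1$ Burgess \cite{Bur} obtained a power saving when $|B|\geq p^{1/4+\e}$, and Karatsuba \cite{Kar} reached the same exponent for cubes in power bases. The study of arbitrary bases goes back to Davenport and Lewis \cite{DL}, who treated cubes with edge $p^{n/(2n+2)+\e}$. Chang found a condition on the volume alone.

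\medskip
\textbf{Theorem A} (\cite{Ch}). \textit{Let $\chi$ be nontrivial and $|B|>q^{2/5+\e}$. Then $S(\chi,B)\ll_{n,\e}|B|p^{-\e^2/4}$, unless $n$ is even and $\chi$ is trivial on $\F_{p^{n/2}}^*$.}
\medskip

The exponent $1/4$ for arbitrary bases is due to Chang \cite{Ch2} for $n=2$ and to Konyagin in general.

\medskip
\textbf{Theorem B} (\cite{Kon}). \textit{Let $\chi$ be nontrivial and $H_i>p^{1/4+\e}$ for all $i$. Then $S(\chi,B)\ll_{n,\e}|B|p^{-\e^2/2}$.}
\medskip

In small dimensions Gabdullin removed the restriction on the individual edges.

\medskip
\textbf{Theorem C} (\cite{Gab}). \textit{Let $n\in\{2,3\}$, let $\chi$ be nontrivial, $H_1\leq\ldots\leq H_n$ and $|B|\geq q^{1/4+\e}$. Then
$$S(\chi,B)\ll_\e|B|p^{-\e^2/12}+|B\cap\om_n\F_p|,$$
and the last term is needed only if $\chi$ is trivial on $\F_p^*$.}
\medskip

Chattopadhyay \cite{Cha} gave a version of Theorem C for larger $n$ under the condition $H_1^{n-2}H_{n-1}H_n\geq q^{1/4+\e}$. Kerr \cite{Kerr} extended the energy estimate behind Theorem B to a range of unequal edges, and Alsetri and Shao \cite{AS} obtained the exponent $1/4$ for progressions of rank two in $\F_p$.

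All these character sum estimates stop at the volume $q^{1/4}$. Our purpose is to go below it. The first result extends Theorem C to every positive exponent, outside one small set of characters which serves for all bases and all boxes.

\medskip
\textbf{Theorem 1.} \textit{Let $n\geq1$, $0<\e\leq1/4$ and $\beta\geq2\e$. There is a set $\mathcal E$ of characters of $\F_q$, depending only on $q,\beta,\e$, such that
$$|\mathcal E|\ll_{n,\e}q^{1-2\beta+2\e},\qquad \mathcal E=\varnothing\ \text{ if }\ \beta\geq1/4+\e,$$
and the following holds. For every nontrivial $\chi\notin\mathcal E$, every basis, and every box with $H_1\leq\ldots\leq H_n$ and $|B|\geq q^\beta$,
$$S(\chi,B)\ll_{n,\e}|B|p^{-\e^2/5}+\max_F|B\cap\om_nF|.$$
Here $F$ runs over the subfields of $\F_q$ such that $\chi$ is trivial on $F^*$, and the last term is absent if there are none.}
\medskip

The case $\beta=1/4+\e$ gives the estimate of Theorem C in every dimension, but our concern is the range $\beta<1/4$. At most $2q/p$ characters are trivial on $\F_p^*$. Hence, for any $0<\beta\leq1/2$, all but $O(q^{1-\beta}+q/p)$ characters satisfy
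$$S(\chi,B)\ll_{n,\beta}|B|p^{-\beta^2/20}\quad\text{for all bases and all boxes with }|B|\geq q^\beta.$$
If one asks only for a small constant factor in place of a power saving, the volume $\exp(C\sqrt{\log q})$ is enough; see Section 3.4.

The set $\mathcal E$ might contain a character of special interest, such as the quadratic one. The next two theorems have no exceptional characters. They exclude a small proportion of the bases instead.

\medskip
\textbf{Theorem 2.} \textit{Let either $k=3$ and $\mathcal X$ be the set of all nontrivial characters of $\F_q$, or $k=2$ and $\mathcal X$ consist of any one nontrivial character. Let $n\geq k$.}

(i) \textit{For every $0<\theta<1$ there is $K=K(\theta)$ such that, for all but a proportion $O_{n,\theta}(q^{-1/13})$ of the bases,
$$|S(\chi,B)|\leq\theta|B|$$
for all $\chi\in\mathcal X$ and all boxes in which some $k-1$ edges are at least $K$ and the product of the other edges is at least $K\log q$.}

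(ii) \textit{Let $0<\e\leq1$. For all but a proportion $O_{n,\e}(p^{-\e/8})$ of the bases,
$$S(\chi,B)\ll_{n,\e}|B|p^{-\e^2/(30n)}$$
for all $\chi\in\mathcal X$ and all boxes in which some $k$ edges are at least $p^\e$.}
\medskip

For example, in almost every basis of $\F_{p^3}$ all nontrivial characters cancel on all boxes with edges at least $K\log q$. Part (i) also applies to boxes of volume $O_\theta(\log q)$. No smaller order is possible: for large $q$, in every basis and for every nontrivial $\chi$, each box of volume at most $\frac12\log q$ has a translate $B$ with $|S(\chi,B)|\geq|B|/3$ (Section 4.3).

\medskip
\textbf{Theorem 3.} \textit{For all but a proportion $O_n(1/q)$ of the bases,
$$S(\chi,B)\ll_n(|B|\log q)^{1/2}H^{14\lceil\sqrt n\,\rceil},\qquad H=\max_iH_i,$$
for all nontrivial characters $\chi$ and all boxes $B$.}
\medskip

This is of interest only for large $n$. For cubes of any size it reads
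$$S(\chi,B)\ll_n|B|^{1/2+O(1/\sqrt n)}(\log q)^{1/2}.$$
The exponent $1/2$ cannot be lowered, since the mean square of $S(\chi,B)$ over the translates of $B$ is $|B|(1-|B|/q)$.

One expects a power saving for all characters, all bases and all boxes of volume $q^\e$, apart from the subfield term. We do not prove this. When both the character and the basis are prescribed, our theorems do not pass the exponent $1/4$; for $n=1$ that would mean improving Burgess's theorem. We also do not know whether Theorem 2 holds for all characters simultaneously when $n=2$.

The proofs study the set of $u$ at which a short sum $\sum_{a\in A}\chi(u+a)$ is large. By Weil's theorem this set has at most about $q^{1/2}$ elements, but on average over $\chi$ it is almost bounded. For Theorem 1 we take $A=\{1,\ldots,T\}$, which does not depend on the basis, and show that one box without cancellation produces nearly $|B|^2$ such $u$. This requires the following lemma, which replaces the multiplicative energy bounds of \cite{Kon,Gab,Kerr,Cha} and holds for boxes of any shape.

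\medskip
\textbf{The Key Lemma.} \textit{Let $B$ and $Y$ be boxes in the same basis, with all edges at most $\sqrt p/(2n)$, and let $\nu(u)=\#\{(x,y)\in B\times Y: y\neq0,\ x=uy\}$. Then for $R\geq1$}
$$\sum_{u\neq0,\ \nu(u)\geq R}\nu(u)\ll_n|B||Y|R^{-1/(2n-1)}.$$

For Theorems 2 and 3 we cut a box into parallel slices and show that in a typical basis few slices can have a large sum. In Theorem 2(i) a direct count just fails, and we use the three-slice argument which Bourgain \cite{Bou} introduced for the Kakeya problem, with the bound of Katz and Tao \cite{KT}.

Section 2 contains the proof of the Key Lemma, and Sections 3--5 those of Theorems 1--3. Implied constants may depend on $n$ and $\e$, and in Section 4.1 on $\theta$. In proving the theorems we may assume that $p$ is large.

\section{Proof of the Key Lemma}

We use Konyagin's lattices \cite{Kon}. Stronger bounds for their successive minima were proved in \cite{Gab,Kerr} under additional hypotheses. The weak bound (\ref{minima}) needs none and is enough for us.

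Since $\sum_u\nu(u)\leq|B||Y|$, we may assume that $R\geq2$. For $u\neq0$ put
$$\Gamma_u=\Big\{(x_1,\ldots,x_n,y_1,\ldots,y_n)\in\Z^{2n}:\ \sum x_i\om_i=u\sum y_i\om_i\Big\}.$$
Attach to each coordinate $x_i$ or $y_i$ the corresponding edge of $B$ or $Y$, and order the $2n$ coordinates so that these edges are $L_1\geq\ldots\geq L_{2n}$. Put $L_{2n+1}=1$ and $D=\prod_{i\leq 2n}[-L_i,L_i]$. Subtracting one solution of $x=uy$ from all the solutions, we get $\nu(u)\leq|\Gamma_u\cap D|$.

Let $\la_1\leq\ldots\leq\la_{2n}$ be the successive minima of $D$ with respect to $\Gamma_u$. We claim that
\begin{equation}\label{minima}
\la_j\geq1/L_{j+1},\qquad1\leq j\leq2n.
\end{equation}
Otherwise $\Gamma_u\cap D$ contains $j$ linearly independent vectors lying in the group $\Z^j$ of vectors supported on the first $j$ coordinates. The group $\Gamma_u\cap\Z^j$ is the kernel of the map $\sum x_i\om_i-u\sum y_i\om_i$ on $\Z^j$. At least $j/2$ of the first $j$ coordinates are of the same type, $x$ or $y$. As $u\neq0$, the image of the map has at least $p^{j/2}$ elements. So $\Gamma_u\cap\Z^j$ has index at least $p^{j/2}$ in $\Z^j$. The determinant of our $j$ vectors is a nonzero multiple of this index, but its absolute value is at most $j!\,(\sqrt p/(2n))^j<p^{j/2}$. This proves (\ref{minima}).

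For $0<\la\leq1$ define
$$P(\la)=\prod_{i=1}^{2n}\min\{L_i,\la^{-1}\}.$$
If $\nu(u)\geq2$, then $\la_1\leq1$. By the lattice point estimate \cite[Proposition 2.1]{BHW} and (\ref{minima}),
\begin{equation}\label{count}
\nu(u)\ll\prod_{j=1}^{2n}\max\{1,\la_j^{-1}\}\leq\prod_{i=2}^{2n}\min\{L_i,\la_1^{-1}\}\leq P(\la_1)^{1-1/(2n)}.
\end{equation}
The last step holds because the omitted factor of $P(\la_1)$ is the largest one.

Suppose that $Z=\{u\neq0:\nu(u)\geq R\}$ is nonempty, and let $\la$ be the largest value of $\la_1$ over $u\in Z$. By (\ref{count}), $P(\la)\gg R^{2n/(2n-1)}$. For each $u\in Z$ the lattice $\Gamma_u$ has a nonzero vector in $\la D$. Its coordinates are less than $p$ in absolute value, so it determines $u$. Therefore
$$|Z|\leq|\la D\cap\Z^{2n}|\ll\prod_{i=1}^{2n}\max\{1,\la L_i\}=\frac{|B||Y|}{P(\la)}\ll|B||Y|R^{-1-1/(2n-1)}.$$
Applying this with $R,2R,4R,\ldots$ and summing, we obtain the Key Lemma.

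\section{Proof of Theorem 1}

\subsection{Large values of short sums}

We need Weil's theorem.

\medskip
\textbf{Theorem D} (\cite[Theorem 2C$'$]{Sch}). \textit{Let $\chi$ have order $d>1$, and let $f\in\F_q[x]$ be a monic polynomial with $m$ distinct roots which is not a $d$-th power. Then $|\sum_{x\in\F_q}\chi(f(x))|\leq(m-1)\sqrt q$.}
\medskip

For a set $A\subseteq\F_q$ of size $M$ and for $0<\theta<1$ put
$$g_\chi(u)=\sum_{a\in A}\chi(u+a),\qquad U_\chi(A,\theta)=\{u\in\F_q:|g_\chi(u)|>\theta M\}.$$
The first of the next two bounds is the classical one of Davenport and Erd\H{o}s \cite{DE}.

\begin{lem}
For every positive integer $r$,
\begin{align}
\sum_u|g_\chi(u)|^{2r}&\leq q(erM)^r+2r\sqrt q\,M^{2r}\qquad(\chi\text{ nontrivial}),\label{one}\\
\sum_\chi\sum_u|g_\chi(u)|^{2r}&\leq q^2(erM)^r+rqM^{2r}.\label{all}
\end{align}
In particular, if $(M/(er))^r\geq q$ and $W=3r\theta^{-2r}$, then
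\begin{equation}\label{U}
|U_\chi(A,\theta)|\leq W\sqrt q\quad(\chi\text{ nontrivial}),\qquad\sum_\chi|U_\chi(A,\theta)|\leq Wq.
\end{equation}
\end{lem}

\textit{Proof.} Expand the power as a sum over $(a_1,\ldots,a_{2r})\in A^{2r}$. If some element occurs exactly once in a tuple, apply Theorem D to
$$\prod_{i\leq r}(u+a_i)\prod_{i>r}(u+a_i)^{q-2}.$$
It bounds the sum over $u$ by $2r\sqrt q$. The other tuples have at most $r$ distinct entries. Their number is at most $\binom Mr r^{2r}$ if $r\leq M$ and at most $M^{2r}$ if $r>M$, hence at most $(erM)^r$. This gives (\ref{one}).

By orthogonality, the left side of (\ref{all}) is at most $q$ times the number of solutions of $\prod_{i\leq r}(u+a_i)=\prod_{i>r}(u+a_i)$. For at most $r!M^r$ tuples the two polynomials in $u$ coincide. For each of the others there are fewer than $r$ solutions $u$. This gives (\ref{all}), and (\ref{U}) follows by Markov's inequality. \hfill$\square$

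\medskip
The next lemma uses the shift $x\mapsto x+ty$ of Vinogradov, Burgess and Karatsuba, as in \cite{Ch,Kon,Gab}.

\begin{lem}
Let $1\leq T\leq p$ be an integer and $U_\chi=U_\chi(\{1,\ldots,T\},\theta)$. For every basis and every box $B$ with edges at most $\sqrt p/(2n)$,
$$\frac{|S(\chi,B)|}{|B|}\ll_n\theta+\frac{(T/\theta)^n}{|B|}+\frac{\theta^{1-3n}T^n|U_\chi|}{|B|^2}.$$
\end{lem}

\textit{Proof.} Let $Y=\{\sum y_i\om_i:0\leq y_i\leq\theta H_i/T\}$. Its edges do not exceed those of $B$, and $|Y|\geq(\theta/T)^n|B|$. For $y\in Y$ and $1\leq t\leq T$, translating $B$ by $ty$ changes the sum by at most $2n\theta|B|$. Hence
$$|S(\chi,B)|\leq2n\theta|B|+\frac1{T|Y|}\sum_{x\in B,\,y\in Y}\Big|\sum_{t=1}^T\chi(x+ty)\Big|.$$
The inner sum is at most $\theta T$ in absolute value unless $xy=0$ or $x/y\in U_\chi\setminus\{0\}$. There are at most $2|B|$ pairs of the first kind. By the Key Lemma with $R=\theta^{1-2n}$, there are at most $\theta^{1-2n}|U_\chi|+O(\theta|B||Y|)$ pairs of the second kind. Bounding the inner sum by $T$ for these pairs, we get
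$$\frac{|S(\chi,B)|}{|B|}\ll\theta+\frac1{|Y|}+\frac{\theta^{1-2n}|U_\chi|}{|B||Y|},$$
and the lemma follows. \hfill$\square$

\medskip
We now define the exceptional set. Put
$$\delta=\e^2/5,\qquad\theta=p^{-\delta},\qquad T=\lceil p^\e\rceil,\qquad r=\lfloor n/\e\rfloor+1,$$
and note that $\delta\leq\e/20$. Since $r\e>n$, the bounds (\ref{U}) hold for the sets $U_\chi$ of Lemma 2, with $W\ll q^{2\e/5+2\delta}$. Let $\mathcal E$ be the set of nontrivial $\chi$ for which
$$|U_\chi|>q^{2\beta-\e-7\delta}.$$
This definition does not involve a basis. The second bound in (\ref{U}) gives
$$|\mathcal E|\ll q^{1-2\beta+7\e/5+9\delta}\leq q^{1-2\beta+2\e}.$$
If $\beta\geq1/4+\e$, then the first bound in (\ref{U}) shows that $\mathcal E$ is empty, because $2\e/5+2\delta<\e-7\delta$.

Fix a nontrivial $\chi\notin\mathcal E$ and a box $B$ with $|B|\geq q^\beta$.

\subsection{The case $H_n\leq p^{1/2+2\delta}$}

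Cut each edge longer than $\sqrt p/(2n)$ into pieces with lengths between $\sqrt p/(6n)$ and $\sqrt p/(2n)$. This divides $B$ into boxes $B'$ with $|B'|\gg q^{\beta-2\delta}$. By Lemma 2,
$$\frac{|S(\chi,B')|}{|B'|}\ll\theta+q^{\e+3\delta-\beta}+\theta\,\frac{q^{3\delta+\e}\,q^{2\beta-\e-7\delta}}{q^{2\beta-4\delta}}\ll\theta,$$
where we used $\beta\geq2\e$. Summing over $B'$ gives $S(\chi,B)\ll\theta|B|$.

\subsection{The case $H_n>p^{1/2+2\delta}$}

Here we argue as in \cite{Ch,Gab}, using the following form of a theorem of Katz. For $d=1$ it is the P\'olya--Vinogradov inequality.

\medskip
\textbf{Theorem E} (\cite{Katz}; \cite[Theorem E]{Gab}). \textit{Let $\chi$ be a nontrivial character of $\F_{p^d}=\F_p(\gamma)$, and let $I$ be an interval of at most $p$ integers. Then $\sum_{t\in I}\chi(\gamma+t)\ll_d\sqrt p\log p$.}
\medskip

The box $B$ is a disjoint union of $|B|/H_n$ segments $\om_n(\gamma+I)$, where $|I|=H_n$. If $\chi$ is nontrivial on $\F_p(\gamma)^*$, then the sum over the segment is $O(\sqrt p\log p)=O(\theta H_n)$. Otherwise the segment lies in $\om_nF$, where $F=\F_p(\gamma)$ and $\chi$ is trivial on $F^*$. There are at most $n$ subfields, so Theorem 1 is proved.

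\subsection{Smaller volumes}

Fix $\theta\in(0,1)$ and take $T=\lceil\exp\sqrt{\log q}\,\rceil$, $r=\lceil2\sqrt{\log q}\,\rceil$. Then (\ref{U}) holds with $W=\exp(O_\theta(\sqrt{\log q}))$, and $|U_\chi|\leq WT$ for all but $q/T$ characters. For these characters Lemma 2, after long edges are cut as above, gives $S(\chi,B)\ll_n\theta|B|$ for all bases and all boxes with $|B|\geq\exp(C\sqrt{\log q})$. Here $C=C(n,\theta)$, and $p$ is large in terms of $n$ and $\theta$.

\section{Proof of Theorem 2}

More than a quarter of the $q^n$ tuples $(\om_1,\ldots,\om_n)$ are bases, so it is enough to compare the number of exceptional bases with $q^n$. At the cost of a factor $n!$ in this number we may fix the order of the edges. We shall also use the following fact.

\medskip
$(*)$ \textit{An affine subspace of $\F_p^m$ of dimension $j$ meets a box in a set whose size is at most the product of the $j$ longest edges.}
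\medskip

Indeed, a point of the subspace is determined by a suitable set of $j$ coordinates.

\subsection{Proof of part (i)}

\textbf{Theorem F} (\cite[Theorem 1.1]{KT}). \textit{Let $A_1,A_2$ be subsets of an abelian group and $G\subseteq A_1\times A_2$. If each of $A_1$, $A_2$ and $\{a+b:(a,b)\in G\}$ has at most $N$ elements, then $|\{a-b:(a,b)\in G\}|\leq N^{11/6}$.}
\medskip

Let $U\subseteq\F_q$. Take for $G$ the set of pairs $(u+v,u-v)$ with $u,u\pm v\in U$. Since $p$ is odd, we obtain
\begin{equation}\label{KT}
\#\{v:\ u-v,\,u,\,u+v\in U\text{ for some }u\}\leq|U|^{11/6}.
\end{equation}

Put $\eta=\theta/3$. By Roth's theorem \cite{Roth} there is an integer $L=L(\eta)\geq2/\eta^2$ such that every subset of $[1,L]$ with at least $\eta^2L/2$ elements contains a nontrivial three-term progression. Now consider a subset of $[1,L]^2$ with at least $\eta L^2$ elements. By the Cauchy--Schwarz inequality, two distinct rows of it have at least $\eta^2L-1\geq\eta^2L/2$ positions in common. So it contains a set
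\begin{equation}\label{pattern}
\{a-b,a,a+b\}\times\{c,c+d\},\qquad1\leq b,d\leq L.
\end{equation}
Put $J=2000\log(1/\eta)$ and $K=\max\{2L/\eta,\,2e^{J+1}\}$.

Let $H_1,\ldots,H_{k-1}\geq K$ and $H_k\cdots H_n\geq K\log q$. Cut the first $k-1$ edges into intervals of length $L$, discarding at most $\eta|B|$ points. By repeated bisection, cut the box formed by the other edges into boxes with volumes in $[K\log q,3K\log q]$. What remains of $B$ is then a disjoint union of \textit{tiles}
$$x+\{s_1\om_1+\ldots+s_{k-1}\om_{k-1}:1\leq s_i\leq L\}+A,$$
where $x\in\F_q$ and $A=\{\sum_{i\geq k}x_i\om_i:1\leq x_i\leq H_i'\}$ has size $M\in[K\log q,3K\log q]$. Call a tile \textit{bad} if the sum of some $\chi\in\mathcal X$ over it exceeds $2\eta L^{k-1}M$ in absolute value. If a basis has no bad tiles, then $|S(\chi,B)|\leq3\eta|B|$, as required.

Fix linearly independent $\om_k,\ldots,\om_n$ and one of the $O(\log^nq)$ choices of $(H_k',\ldots,H_n')$. Write $U_\chi=U_\chi(A,\eta)$ and take $r=\lceil J^{-1}\log q\rceil$. Then $M/(er)\geq e^J$, so (\ref{U}) holds, with
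$$W=3r\eta^{-2r}\ll q^{1/500}.$$
If a tile is bad for $\chi$, then $x+\sum s_i\om_i\in U_\chi$ for more than $\eta L^{k-1}$ vectors $s$.

Let $k=2$. Then $b\om_1$ is the difference of a three-term progression in $U_\chi$ for some $1\leq b\leq L$. By (\ref{KT}) and (\ref{U}), the number of such $\om_1$ is at most
$$L|U_\chi|^{11/6}\ll W^{11/6}q^{1-1/12}.$$

Let $k=3$, and put $U_{\chi,w}=U_\chi\cap(U_\chi-w)$. By (\ref{pattern}) there are $1\leq b,d\leq L$ such that $b\om_1$ is the difference of a three-term progression in $U_{\chi,w}$ with $w=d\om_2$. We have $|U_{\chi,w}|\leq|U_\chi|$ and $\sum_w|U_{\chi,w}|=|U_\chi|^2$. By (\ref{KT}) and both bounds in (\ref{U}), the number of such pairs $(\om_1,\om_2)$ is at most
$$L^2\sum_{\chi\in\mathcal X}\sum_w|U_{\chi,w}|^{11/6}\leq L^2\sum_{\chi\in\mathcal X}|U_\chi|^{17/6}\ll(W\sqrt q)^{11/6}Wq=W^{17/6}q^{2-1/12}.$$

In both cases the proportion of bases with a bad tile is
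$$\ll W^{17/6}q^{-1/12}\log^nq\ll q^{-1/13}.$$

\subsection{Proof of part (ii)}

Let $H_1,\ldots,H_k\geq p^\e$, and put
$$\theta=p^{-\e^2/(30n)},\qquad T=\lceil p^{\e/2}\rceil,\qquad r=\lfloor2n/\e\rfloor+1.$$
Apart from $O(|B|p^{-\e/2})$ points, $B$ is a disjoint union of tiles $x+\{\sum_{i\leq k}s_i\om_i:1\leq s_i\leq T\}$. This time call a tile bad if the sum of some $\chi\in\mathcal X$ over it exceeds $2\theta T^k$ in absolute value. It suffices to count the bases with a bad tile.

Fix $\om_k\neq0$ and let $U_\chi=U_\chi(\{\om_k,2\om_k,\ldots,T\om_k\},\theta)$. For both values of $k$, (\ref{U}) gives
\begin{equation}\label{kth}
\sum_{\chi\in\mathcal X}|U_\chi|^k\leq W^kq^{k-1},\qquad W\ll\theta^{-2r}.
\end{equation}
Let $\Omega$ be the set of linearly independent tuples $\om=(\om_1,\ldots,\om_{k-1})$ admitting a bad tile. For each $\om\in\Omega$ choose one such tile, with its $x$ and $\chi$. More than $\theta T^{k-1}$ vectors $s\in[1,T]^{k-1}$ satisfy $x+s\cdot\om\in U_\chi$. Since $\theta T\geq2$, by $(*)$ a proper affine subspace of $\F_p^{k-1}$ contains at most half of them. So they form at least $(\theta T^{k-1}/2)^k$ tuples $(s^{(1)},\ldots,s^{(k)})$ which are affinely independent over $\F_p$.

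To $\om$ and such a tuple assign the character $\chi$, the differences $s^{(j)}-s^{(1)}$, and the points $u_j=x+s^{(j)}\cdot\om\in U_\chi$. This assignment is injective. Indeed, the equations $u_j-u_1=(s^{(j)}-s^{(1)})\cdot\om$ determine $\om$, hence $x$, and then $u_1$ determines $s^{(1)}$. Therefore
$$|\Omega|\,(\theta T^{k-1}/2)^k\leq(2T)^{(k-1)^2}\sum_{\chi\in\mathcal X}|U_\chi|^k.$$
Since $2r+1\leq11n/(2\e)$, we conclude from (\ref{kth}) that
$$\frac{|\Omega|}{q^{k-1}}\ll\theta^{-k(2r+1)}T^{1-k}\leq p^{11k\e/60-(k-1)\e/2}\leq p^{-\e/8}.$$
This completes the proof of Theorem 2.

For $k=2$ the existence of a bad tile depends only on the ratio $\om_1/\om_2$. So, for a given $\chi$, part (ii) also holds for almost all power bases $1,\gamma,\ldots,\gamma^{n-1}$.

\subsection{The volume $\log q$ is necessary}

This is a standard consequence of Weil's theorem. Let $\chi$ be nontrivial, let $A$ be any set of size $M\leq\frac12\log q$, and put
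$$w(u)=\prod_{a\in A}(1+\re\chi(u+a))\geq0.$$
Expand the product, using $2\re\chi=\chi+\overline\chi$ and $2(\re\chi)^2=|\chi|^2+\re\chi^2$. Theorem D gives, for each $a\in A$,
$$\sum_uw(u)=q+O(M2^M\sqrt q),\qquad\sum_uw(u)\re\chi(u+a)\geq\frac q2-O(M2^M\sqrt q).$$
The error terms are $o(q)$. Summing over $a$, we find $u$ with $\re g_\chi(u)\geq(1/2-o(1))M$.

\section{Proof of Theorem 3}

Put $k=\lceil\sqrt n\,\rceil$. We may assume that $H_1\leq\ldots\leq H_n=H$ and $H\geq2$.

\begin{lem}
Let $\chi$ be nontrivial and $|A|=M\leq H^n$. Then the set
$$V=\{u\in\F_q:\ |g_\chi(u)|>H^{12k}(eM\log q)^{1/2}\}$$
has at most $2qp^{-6k}$ elements.
\end{lem}

\textit{Proof.} If $M=1$, then $V$ is empty. Otherwise let $r=\max\{1,\lfloor\log q/(2\log M)\rfloor\}$, so that $\log p/(4\log H)\leq r\leq\log q$. We have
$$\sum_u|g_\chi(u)|^{2r}\leq2q(erM)^r.$$
For $M\leq\sqrt q$ this follows from (\ref{one}), since $M^r\leq\sqrt q$. For $M>\sqrt q$ we have $r=1$, and the sum equals $M(q-M)$. Hence $|V|\leq2qH^{-24kr}\leq2qp^{-6k}$. \hfill$\square$

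\medskip
For $0\leq l\leq n$ put $A_l=\{\sum_{i\leq l}x_i\om_i:1\leq x_i\leq H_i\}$ and $M_l=H_1\cdots H_l$. Let $V_l$ be the set from Lemma 3 for $A=A_l$. It depends on $\chi$, on the edges and on $\om_1,\ldots,\om_l$ only.

Call a basis \textit{exceptional} if for some nontrivial $\chi$, some edges and some $l\leq n-2k$ there are $x\in\F_q$ and affinely independent $s^{(1)},\ldots,s^{(k+2)}\in\F_p^{2k}$ with
\begin{equation}\label{exc}
x+s^{(j)}\cdot\om'\in V_l\quad(1\leq j\leq k+2),\qquad\om'=(\om_{l+1},\ldots,\om_{l+2k}).
\end{equation}
Fix $\chi$, the edges, $l$, the $s^{(j)}$ and $\om_1,\ldots,\om_l$. The linear map
$$(x,\om')\mapsto(x+s^{(j)}\cdot\om')_{j\leq k+2}$$
from $\F_q^{2k+1}$ to $\F_q^{k+2}$ is surjective. So the proportion of $\om'$ for which (\ref{exc}) holds with some $x$ is at most $q(|V_l|/q)^{k+2}$. There are at most $q$ characters, $q$ choices of edges and $p^{2k(k+2)}$ choices of the $s^{(j)}$. By Lemma 3 and the inequality $k^2\geq n$, the proportion of exceptional bases is
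$$\ll q^3p^{2k(k+2)}p^{-6k(k+2)}\leq q^{-1}.$$

Now take a basis which is not exceptional, a nontrivial $\chi$ and any edges. Put
$$R_l=(eM_l\log q)^{-1/2}\max_{x\in\F_q}\Big|\sum_{a\in A_l}\chi(x+a)\Big|.$$
A translate of $A_{l+2k}$ consists of $Q=H_{l+1}\cdots H_{l+2k}$ slices $x+s\cdot\om'+A_l$. The vectors $s$ with $x+s\cdot\om'\in V_l$ lie in an affine subspace of dimension at most $k$. By $(*)$ there are at most $P=H_{l+k+1}\cdots H_{l+2k}$ of them. We bound these slices by means of $R_l$ and the others by the definition of $V_l$. This gives
$$R_{l+2k}\leq Q^{1/2}H^{12k}+PQ^{-1/2}R_l\leq H^{13k}+\Big(\frac{H_{l+2k}}{H_{l+1}}\Big)^{k/2}R_l.$$
Iterate this inequality, starting from the value $0\leq l<2k$ with $l\equiv n\pmod{2k}$, for which trivially $R_l\leq H^k$. The factors $(H_{l+2k}/H_{l+1})^{k/2}$ are at least $1$, and their product is at most $H^{k/2}$ because the edges are nondecreasing. Hence $R_n\ll H^{14k}$. Every box with the given edges is a translate of $A_n$, so Theorem 3 follows.

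\begin{thebibliography}{99}

\bibitem{AS} A. Alsetri, X. Shao, \textit{Burgess-type character sum estimates over generalized arithmetic progressions of rank 2}, arXiv:2509.07765.

\bibitem{BHW} U. Betke, M. Henk, J. M. Wills, \textit{Successive-minima-type inequalities}, Discrete Comput. Geom. 9 (1993), 165--175.

\bibitem{Bou} J. Bourgain, \textit{On the dimension of Kakeya sets and related maximal inequalities}, Geom. Funct. Anal. 9 (1999), 256--282.

\bibitem{Bur} D. A. Burgess, \textit{On character sums and primitive roots}, Proc. London Math. Soc. (3) 12 (1962), 179--192.

\bibitem{Ch} M.-C. Chang, \textit{On a question of Davenport and Lewis and new character sum bounds in finite fields}, Duke Math. J. 145 (2008), 409--442.

\bibitem{Ch2} M.-C. Chang, \textit{Burgess inequality in $\F_{p^2}$}, Geom. Funct. Anal. 19 (2009), 1001--1016.

\bibitem{Cha} A. Chattopadhyay, \textit{Burgess-type volume dependent bounds for character sums over $\F_{p^n}$}, arXiv:2602.22167.

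\bibitem{DE} H. Davenport, P. Erd\H{o}s, \textit{The distribution of quadratic and higher residues}, Publ. Math. Debrecen 2 (1952), 252--265.

\bibitem{DL} H. Davenport, D. J. Lewis, \textit{Character sums and primitive roots in finite fields}, Rend. Circ. Mat. Palermo (2) 12 (1963), 129--136.

\bibitem{Gab} M. R. Gabdullin, \textit{Estimates for character sums in finite fields of order $p^2$ and $p^3$}, arXiv:1806.04783.

\bibitem{Kar} A. A. Karatsuba, \textit{Estimates of character sums}, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970), 20--30.

\bibitem{KT} N. H. Katz, T. Tao, \textit{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. 6 (1999), 625--630.

\bibitem{Katz} N. M. Katz, \textit{An estimate for character sums}, J. Amer. Math. Soc. 2 (1989), 197--200.

\bibitem{Kerr} B. Kerr, \textit{Some multiplicative equations in finite fields}, Finite Fields Appl. 75 (2021), 101883.

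\bibitem{Kon} S. V. Konyagin, \textit{Estimates of character sums in finite fields}, Math. Notes 88 (2010), 503--515.

\bibitem{Roth} K. F. Roth, \textit{On certain sets of integers}, J. London Math. Soc. 28 (1953), 104--109.

\bibitem{Sch} W. M. Schmidt, \textit{Equations over Finite Fields: An Elementary Approach}, Lecture Notes in Math. 536, Springer, 1976.

\end{thebibliography}

\end{document}
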